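\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,geometry,hyperref}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bE}{\boldsymbol{E}}
\newcommand{\ep}{\varepsilon}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\title[The depth filtration]{The depth filtration of multiple zeta values in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the structure and the growth of the depth filtration on Thakur's multiple zeta values over $\FF_q[\theta]$. We construct a basis adapted to the filtration, deduce a formula of Broadhurst--Kreimer type, and compute the asymptotic behaviour of the dimensions in every fixed depth. In particular, the double zeta values of weight $n$ span a space of dimension $\frac{q-2}{q-1}n+n^{\gamma+o(1)}$, where $\gamma\in(0,1)$ is explicit and depends only on the characteristic. In characteristic two, $2^\gamma$ is the golden ratio. It follows that Zagier's formula in terms of cusp forms has no direct analogue. The main tool is a deformation of the non-commutative factorization of Carlitz's polynomials, which converts linear relations among multiple zeta values into congruences between power series.
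\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper is about the number of linearly independent multiple zeta values of Thakur with given weight and bounded depth. In positive characteristic, linear relations tend to change the depth. For example, the non-commutative factorizations of Green and Pellarin \cite{GP} expand polylogarithms of depth one in terms of values of large depth, and these authors ask whether their identities are an analogue of the integral shuffle relations, which preserve it. We use a factorization of the same kind to count the relations that hold within a given depth. We first recall the classical picture. The statements are in \S\ref{results}.

\subsubsection*{Euler's setting}
The real numbers
$$\zeta(n_1,\ldots,n_r)=\sum_{k_1>\cdots>k_r>0}k_1^{-n_1}\cdots k_r^{-n_r},\qquad n_1\geq2,$$
have weight $n_1+\cdots+n_r$ and depth $r$. The case $r=2$ goes back to Euler. Broadhurst and Kreimer \cite{BK} conjectured that the generating series of the dimensions of their $\QQ$-spans, graded by weight (variable $X$) and depth (variable $Y$), is
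\begin{equation}\label{BK}
\frac{1+\frac{X^2}{1-X^2}Y}{1-\frac{X^3}{1-X^2}Y+\frac{X^{12}}{(1-X^4)(1-X^6)}(Y^2-Y^4)}.
\end{equation}
The last fraction counts cusp forms for $\operatorname{SL}_2(\ZZ)$. In depth two this is Zagier's conjecture, for which the upper bound is known \cite{GKZ}.

\subsubsection*{Carlitz's setting}
Let $q=p^e$ with $p$ prime, $A=\FF_q[\theta]$, $K=\FF_q(\theta)$ and $K_\infty=\FF_q((\theta^{-1}))$. To an {\em array} $\mathfrak n=(n_1,\ldots,n_r)$ of positive integers, Thakur \cite{THA04} attaches
$$\zeta_A(\mathfrak n)=\sum_{\substack{a_1,\ldots,a_r\in A\text{ monic}\\ \deg a_1>\cdots>\deg a_r}}\frac1{a_1^{n_1}\cdots a_r^{n_r}}\in K_\infty,\qquad \zeta_A(\emptyset)=1.$$
We call an integer {\em $A$-even} if $q-1$ divides it, and {\em $A$-odd} otherwise. Let $\cZ_w$ be the $K$-span of the values of weight $w$, and let $\cZ_{w,r}$ be the span of those of weight $w$ and depth $\leq r$. The numbers we are interested in are
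$$d_{w,r}:=\dim_K\cZ_{w,r}/\cZ_{w,r-1}\qquad(\cZ_{w,-1}:=0).$$

\subsubsection*{The weight}
When the depth is ignored, the theory is very complete. Chang \cite{CHA14} proved that the sum of the $\cZ_w$ is direct. After the work of Ngo Dac \cite{NGO}, Todd's conjecture \cite{TOD} on their dimensions was proved in \cite{CCM} and \cite{IKLNP}.

\medskip

\noindent{\bf Theorem} (Chang--Chen--Mishiba; Im--Kim--Le--Ngo Dac--Pham). {\em We have}
\begin{equation}\label{todd}
\sum_{w\geq0}\dim_K(\cZ_w)X^w=\frac{1-X^q}{1-X-X^2-\cdots-X^q}.
\end{equation}

\medskip

More recently the $\FF_q$-linear relations have been determined \cite{IKN,HHLL}, the algebra $\bigoplus_w\cZ_w$ has been shown to be polynomial \cite{LAI}, and it has been equipped with a coaction \cite{TSU}.

\subsubsection*{The depth}
Much less is known about $d_{w,r}$. Chang \cite{CHA16} proved that the double zeta values of weight $n$, together with the $n$-th power of Carlitz's period $\widetilde\pi$, span a space of dimension
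$$n-\Big\lfloor\frac{n-1}{q-1}\Big\rfloor+\operatorname{rk}_n.$$
Here $\operatorname{rk}_n$ is the rank of the module generated by $\lfloor\frac{n-1}{q-1}\rfloor$ special points on the $n$-th tensor power of Carlitz's module. He gave an algorithm computing $\operatorname{rk}_n$ for each $n$, and suggested looking for a link with Drinfeld cusp forms. To our knowledge, the order of magnitude of $\operatorname{rk}_n$ has remained unknown. In higher depth, Chen and Harada \cite{CH}, motivated by (\ref{BK}), obtained for $q\geq3$ lower bounds that are linear in the weight.

\subsection{Results}\label{results}

\subsubsection*{A formula of Broadhurst--Kreimer type}
Set
$$\EE:=\sum_{\substack{n\geq1\\ A\text{-even}}}X^n,\qquad \OO:=\sum_{\substack{n\geq1\\ A\text{-odd}}}X^n.$$

\noindent{\bf Theorem A.} {\em There are integers $g_{n,r}\geq0$, with $\sum_{r\geq2}g_{n,r}=\lfloor\frac{n-1}q\rfloor$ for all $n\geq1$, such that, writing $\bS_r:=\sum_{n\geq 1}g_{n,r}X^n$,}
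$$\sum_{w,r\geq0}d_{w,r}X^wY^r=\frac{1+\EE\, Y}{1-\OO\, Y-\bS_2Y^2-\bS_3Y^3-\cdots}.$$

\medskip

This comes from a basis of $\cZ_w$ which contains a basis of every $\cZ_{w,r}$ (Theorem \ref{basis}). The basis is built from words in an alphabet of {\em generators}, and $g_{n,r}$ is the number of generators of weight $n$ and depth $r$. It is defined by finite-dimensional linear algebra over $K$. The real difficulty is to find how the generators are distributed among the depths.

\subsubsection*{Double zeta values}
Let $\rho\in(0,1)$ be the root of $\rho^{p-1}+\rho^p+\cdots+\rho^{2p-2}=1$, and define $\gamma\in(0,1)$ by
\begin{equation}\label{gamma}
p^\gamma=1+\rho+\cdots+\rho^{p-1}=\rho^{1-p}.
\end{equation}
For $p=2$ we get $\gamma=\log_2\frac{1+\sqrt5}2=0.694\ldots$. Our main result is the following.

\medskip

\noindent{\bf Theorem B.} {\em We have $\dim_K\cZ_{n,2}=n-\lfloor\frac{n-1}{q-1}\rfloor+g_{n,2}$ and, as $n\to\infty$,}
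$$n^\gamma(\log n)^{-\frac{e-1}2}\ll g_{n,2}\ll n^\gamma(\log n)^3.$$

\medskip

Since $|\operatorname{rk}_n-g_{n,2}|\leq1$, Chang's special points generate a module of rank $n^{\gamma+o(1)}$. For $q=2$, the $n-1$ double zeta values of weight $n$ span a space of dimension only $n^{0.694\ldots+o(1)}$.

Theorem B shows that $\bS_2$ grows like $(1-X)^{-1-\gamma+o(1)}$ as $X\to1^-$. Therefore {\em the series $\sum_n\dim_K(\cZ_{n,2})X^n$ is not a rational function}. Dimensions of spaces of Drinfeld modular forms or cusp forms of a fixed level have rational generating series. They cannot, then, govern the double zeta values in the manner of (\ref{BK}).

\subsubsection*{Arbitrary depth}
The same exponent controls all depths.

\medskip

\noindent{\bf Theorem C.} {\em Fix $r\geq2$ and let $w\to\infty$. If $q\geq3$, then
$$d_{w,r}=\Big(\frac{q-2}{q-1}\Big)^{r-1}\frac{w^{r-1}}{(r-1)!}+w^{r-2+\gamma+o(1)}.$$
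If $q=2$, then}
$$d_{w,r}=w^{\lfloor\frac{r-1}2\rfloor+\gamma\lfloor\frac r2\rfloor+o(1)}.$$

\medskip

The terms with $o(1)$ are estimates from below as well as from above. Our last result says that the denominator in Theorem A, unlike that of (\ref{BK}), involves every power of $Y$, and that any fixed depth accounts for a vanishing proportion of the generators.

\medskip

\noindent{\bf Theorem D.} {\em For every $r\geq2$ there is $\kappa_r>0$ such that $1\leq g_{n,r}\leq n^{1-\kappa_r}$ for all large $n$.}

\medskip

We do not obtain a closed formula for the individual numbers $g_{n,r}$; see Remark \ref{question}.

\subsection{The method}
Carlitz's polynomials, suitably normalized, factor as
$$\bE_i=(1-l_{i-1}^{1-q}\tau)\cdots(1-l_0^{1-q}\tau),\qquad l_i=(\theta-\theta^q)\cdots(\theta-\theta^{q^i}),$$
where $\tau$ is the $q$-th power map. This is the one-dimensional case of \cite[Theorem A]{GP}. The coefficients of $\bE_i$ are values of functions of two variables, due to Anderson and Thakur \cite{AT90}. In \S\ref{deformation} we move the variable on which Frobenius acts from $\theta$ to $\theta+\ep$. The factorization survives, but $\bE_0$ is no longer the identity, and we can write
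$$\frac1{\bE^\ep_0(x)}=\frac1x+\sum_{k\geq 1}\beta_kx^{k-1},\qquad\beta_k\in K[[\ep^q]].$$
We show that the generators of weight $n$ and depth $\geq2$ correspond to a basis of $K[[\ep^q]]$ modulo constants and modulo $\ep^n$. Up to a factor two in the order of truncation, depth $\leq r+1$ corresponds to products of at most $r$ of the series $\beta_k$, which do not depend on $n$. In \S\ref{growth} we estimate the rank of the $\beta_k$ modulo $\ep^n$. The exponent $\gamma$ appears as the growth exponent of the set of integers whose sum of digits in base $p$ is at most $p-1$ times their $p$-adic valuation.

The only input from transcendence theory is (\ref{todd}). The summation by parts of \S\ref{section-basis} is a form of the procedure used to produce relations in \cite{TOD,NGO,IKN}. Taylor expansions of Anderson--Thakur series in the other variable are studied in \cite{CGM}, and hyperderivatives in $\theta$ are related to Carlitz's polynomials and to symmetric functions in \cite{PAP}. The high powers of Frobenius which appear in \S\ref{upper} are close in spirit to the interpolation of twisted harmonic sums by Pellarin and Perkins \cite{PP}.

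\section{Some background}

\subsection{Notations and conventions}
\begin{itemize}
\item[-] Vector spaces, spans and dimensions are over $K$. The product of two subspaces of an algebra is the span of the products of their elements.
\item[-] $[j]=\theta^{q^j}-\theta$, $D_0=l_0=1$, $D_j=[j]D_{j-1}^q$ and $l_j=-[j]l_{j-1}$ for $j\geq 1$.
\item[-] $A(<i)$ is the set of elements of $A$ of degree $<i$, including $0$.
\item[-] $s_p(m)$ is the sum of the digits of $m$ in base $p$.
\item[-] $\langle x^m\rangle F$ is the coefficient of $x^m$ in $F$.
\item[-] Implied constants may depend on $q$ and on the depth.
\end{itemize}

\subsection{Carlitz's polynomials and power sums}
For a non-empty array $\mathfrak n$, let $S_i(\mathfrak n)\in K$ be the part of the sum $\zeta_A(\mathfrak n)$ with $\deg a_1=i$, and let $S_{<i}(\mathfrak n)=\sum_{j<i}S_j(\mathfrak n)$. Carlitz's polynomials (see \cite{CAR} and \cite[Chapter 3]{GOS}) are
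$$E_i(x)=\frac1{D_i}\prod_{b\in A(<i)}(x-b)=\sum_{j=0}^i\frac{x^{q^j}}{D_jl_{i-j}^{q^j}},$$
and they satisfy $E_i(\theta^i)=1$. The logarithmic derivatives of $E_i$ and $1-E_i$ give
\begin{equation}\label{generating}
\frac{l_i^{-1}}{E_i(x)}=\frac1x+\sum_{\substack{k\geq 1\\ A\text{-even}}}S_{<i}(k)x^{k-1},\qquad\frac{l_i^{-1}}{1-E_i(x)}=\sum_{k\geq1}S_i(k)x^{k-1}.
\end{equation}
We will also use Carlitz's theorem: $\zeta_A(k)\in K^\times\widetilde\pi^k$ for $A$-even $k\geq1$. Finally, we need the product formula of \cite{THA10} (see also \cite[\S2]{NGO}).

\begin{Proposition}[Thakur]\label{thakur}
Let $\mathfrak m,\mathfrak n$ be non-empty arrays, of total weight $w$ and total depth $r$. Then $S_i(\mathfrak m)S_i(\mathfrak n)$ and $S_i(\mathfrak m)S_{<i}(\mathfrak n)$ are $\FF_p$-linear combinations, with coefficients independent of $i$, of sums $S_i(\mathfrak k)$ with $\mathfrak k$ of weight $w$ and depth $\leq r$. In particular $\cZ_{w',r'}\cZ_{w'',r''}\subset\cZ_{w'+w'',r'+r''}$.
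\end{Proposition}

\section{A basis adapted to the depth}\label{section-basis}

The goal of this section is Theorem \ref{basis}, which implies Theorem A. We first place the power sums of depth one in a polynomial ring in two variables.

\subsection{A ring of finite sums}
Let $R=K[u,v]=\bigoplus_nR_n$, where $u$ has weight $1$ and $v$ has weight $q-1$. For $F\in R$ and $i\geq0$, let $F_i\in K$ be the value of $F$ at
$$u_i=l_i^{-1},\qquad v_i=l_1^{-1}(\theta^q-\theta^{q^{i+1}})u_i^{q-1}.$$
The fraction $\eta:=\theta^q-l_1v/u^{q-1}$ takes the distinct values $\theta^{q^{i+1}}$. Since $R_n\subset u^nK[\eta]$, an element of $R_n$ is determined by its values. From $u_i=(\theta-\theta^{q^{i+1}})u_{i+1}$ we get $l_1v_{i+1}=(\theta-\theta^{q^{i+1}})u_i^{q-1}$, and hence
\begin{equation}\label{recursion}
v_{i+1}=v_i+u_i^{q-1},\qquad l_1u_{i+1}v_{i+1}=u_i^q.
\end{equation}
These identities are equivalent to Thakur's fundamental relation \cite{THA09}. Put
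$$V:=uR=\bigoplus_nV_n,\qquad B:=K[uv,v]=\bigoplus_nB_n.$$
A monomial $u^av^b$ of weight $n$ lies in $V_n$ if and only if $b<\frac n{q-1}$, and in $B_n$ if and only if $b\geq\frac nq$. Let $\sigma:B\to R$ be the graded $K$-algebra map with $\sigma(v)=v+u^{q-1}$ and $\sigma(uv)=u^q/l_1$. By (\ref{recursion}), $\sigma(G)_i=G_{i+1}$. As $\sigma$ is the identity modulo $u$, we have a map
$$\Delta:=\sigma-1:B_n\longrightarrow V_n.$$
For $n\geq1$ and $G\in B_n$ we have $G_0=0$. Thus $G_i=\sum_{j<i}(\Delta G)_j$, and $\Delta$ is injective. Counting monomials, we find that $H_n:=V_n/\Delta B_n$ has dimension
\begin{equation}\label{dimH}
\dim H_n=\begin{cases}\lceil n/q\rceil&\text{if $n$ is $A$-odd},\\ \lceil n/q\rceil-1&\text{if $n$ is $A$-even}.\end{cases}
\end{equation}

We now recall the interpolation of Anderson and Thakur \cite{AT90,AT09} in this language. Set
$$\alpha_j:=\frac{u^{q^j-1}}{D_j}\prod_{h=0}^{j-1}\big(\theta^{q^j}-\eta^{q^h}\big),\qquad\bE(x):=\sum_{j\geq0}\alpha_jx^{q^j}.$$
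The product has degree $\frac{q^j-1}{q-1}$ in $\eta$, so $\alpha_j\in R_{q^j-1}$. For $j\geq1$, the factor with $h=j-1$ makes $\alpha_j$ divisible by $v^{q^{j-1}}$, so $\alpha_j\in B$. The value $(\alpha_j)_i$ is $l_i/(D_jl_{i-j}^{q^j})$ if $j\leq i$ and $0$ otherwise, that is, $\bE_i=l_iE_i$. Define $S_<(k)\in B_k$ (for $A$-even $k$) and $S(k)\in V_k$ by
\begin{equation}\label{formal}
\frac1{\bE(x)}=\frac1x+\sum_{\substack{k\geq 1\\ A\text{-even}}}S_<(k)x^{k-1},\qquad\frac u{1-u\bE(x)}=\sum_{k\geq1}S(k)x^{k-1}.
\end{equation}
By (\ref{generating}) their values are $S_{<i}(k)$ and $S_i(k)$. Hence $\Delta S_<(k)=S(k)$ for $A$-even $k$. Note that $S(1)=u$ and $S_<(q-1)=v$.

In $K_\infty$ we have $u_i\to0$ and $v_i\to\zeta_A(q-1)$. So for $G\in R_n$, $n\geq1$, the limit $G_\infty:=\lim_iG_i$ exists. It is zero if $G\in V_n$, which is always the case when $n$ is $A$-odd. By Carlitz's theorem it lies in $K\zeta_A(n)$ when $n$ is $A$-even. For $F^1,\ldots,F^\ell\in V$ we can therefore define
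$$I(F^1,\ldots,F^\ell):=\sum_{i_1>\cdots>i_\ell\geq0}F^1_{i_1}\cdots F^\ell_{i_\ell}\in K_\infty,\qquad I(\emptyset):=1.$$
In particular, $\zeta_A(n_1,\ldots,n_r)=I(S(n_1),\ldots,S(n_r))$.

\subsection{Generators}

\begin{Definition}\label{filtration}
For $n\geq1$, define subspaces $V_{n,r}\subset V_n$ and $B_{n,r}:=\{G\in B_n:\Delta G\in V_{n,r}\}$ by induction on $r$. We set $V_{n,0}=0$, $V_{n,1}=KS(n)$ and, for $r\geq2$,
$$V_{n,r}:=V_{n,r-1}+\sum V_{n',r'}\cdot\big(V_{n'',r''}+B_{n'',r''}\big).$$
The sum is over the positive integers with $n'+n''=n$ and $r'+r''=r$. Let $H_{n,r}$ be the image of $V_{n,r}$ in $H_n$, and let $g_{n,r}:=\dim H_{n,r}/H_{n,r-1}$ for $r\geq1$.
\end{Definition}

The filtration exhausts $V_n$, since $u^av^b\in V_{n,a+b}$ for $a\geq1$. If $n$ is $A$-even then $S(n)\in\Delta B_n$, so $g_{n,1}=0$. If $n$ is $A$-odd then $g_{n,1}=1$, because $S(n)=\Delta G$ would give $\zeta_A(n)=G_\infty=0$, whereas $|\zeta_A(n)|=1$. By (\ref{dimH}),
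\begin{equation}\label{total}
\sum_{r\geq2}g_{n,r}=\dim H_n/H_{n,1}=\Big\lfloor\frac{n-1}q\Big\rfloor.
\end{equation}
For each $n,r\geq1$ choose $g_{n,r}$ elements of $V_{n,r}$ which give a basis of $H_{n,r}/H_{n,r-1}$. We call them the {\em generators} of weight $n$ and depth $r$. Consider the family
\begin{equation}\label{family}
I(P^1,\ldots,P^\ell),\qquad\zeta_A(k)I(P^1,\ldots,P^\ell),
\end{equation}
indexed by $\ell\geq0$, generators $P^1,\ldots,P^\ell$ and $A$-even integers $k\geq1$. Weight and depth are assigned additively, the factor $\zeta_A(k)$ having weight $k$ and depth $1$.

\begin{Theorem}\label{basis}
The members of {\rm(\ref{family})} of weight $w$ and depth $\leq r$ form a basis of $\cZ_{w,r}$.
\end{Theorem}

\begin{proof}
Let $\mathcal Y_{w,r}$ be their span. By Proposition \ref{thakur} and induction on $r$, the sequence of values of any $F\in V_{n,r}$ is a linear combination of sequences $(S_i(\mathfrak n))_i$ of weight $n$ and depth $\leq r$. Applying the same proposition to the nested sums, we get $\mathcal Y_{w,r}\subset\cZ_{w,r}$.

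For the opposite inclusion we prove, by induction on $\ell$, that
$$I(F^1,\ldots,F^\ell)\in\mathcal Y_{\sum n_j,\sum r_j}\quad\text{whenever }F^j\in V_{n_j,r_j}.$$
Each $F^j$ is the sum of a combination of generators of depth $\leq r_j$ and an element $\Delta G$ with $G\in B_{n_j,r_j}$. By multilinearity we may assume that one of the entries is such a $\Delta G$. The sum over the corresponding index telescopes:
\begin{align*}
I(\ldots,F,\Delta G,F',\ldots)&=I(\ldots,FG,F',\ldots)-I(\ldots,F,\sigma(G)F',\ldots),\\
I(\Delta G,F',\ldots)&=G_\infty I(F',\ldots)-I(\sigma(G)F',\ldots),\\
I(\ldots,F,\Delta G)&=I(\ldots,FG),\qquad I(\Delta G)=G_\infty.
\end{align*}
Since $\sigma(G)=G+\Delta G\in B_{n_j,r_j}+V_{n_j,r_j}$, Definition \ref{filtration} shows that forming $FG$ or $\sigma(G)F'$ does not increase the total depth. By Carlitz's theorem, multiplication by $G_\infty$ sends $\mathcal Y_{w',r'}$ into $\mathcal Y_{w'+n_j,r'+1}$. This completes the induction, and $\mathcal Y_{w,r}=\cZ_{w,r}$.

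It remains to count. By (\ref{dimH}), $\sum_{n\geq1}\dim(H_n)X^n=\frac X{(1-X)(1-X^q)}-\EE$, and $1+\EE=(1-X^{q-1})^{-1}$. So the generating series of the family (\ref{family}) by weight is
$$\frac{1+\EE}{1+\EE-\frac X{(1-X)(1-X^q)}}=\frac{1-X^q}{1-X-\cdots-X^q}.$$
By (\ref{todd}), our spanning family of $\cZ_w$ has exactly $\dim\cZ_w$ members. It is therefore linearly independent.
\end{proof}

Counting the family by weight and depth, and using (\ref{total}), we obtain Theorem A. The coefficients of $Y$ and $Y^2$ in its formula are $\EE+\OO=\frac X{1-X}$ and $\frac X{1-X}\OO+\bS_2$. This gives the first assertion of Theorem B.

\section{Deformation of the non-commutative factorization}\label{deformation}

The main result here is Theorem \ref{comparison}, which compares the filtration of $H_n$ with a filtration of $K[[\ep^q]]$ independent of $n$. From now on, limits and closures are $\ep$-adic.

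\subsection{Deformed values}
Let $\ep$ be an indeterminate and put $y:=\theta+\ep$. For $i\geq0$ set $\eta_i:=y^{q^{i+1}}$ and
$$u_i^\ep:=\frac1{l_i}\prod_{h>i}\frac{\theta-y^{q^h}}{\theta-\theta^{q^h}}=\frac1{l_i}\prod_{h>i}\Big(1+\frac{\ep^{q^h}}{[h]}\Big),\qquad v_i^\ep:=l_1^{-1}(\theta^q-\eta_i)(u_i^\ep)^{q-1}.$$
For $F\in R$ we write
$$F_i^\ep:=F(u_i^\ep,v_i^\ep)\in K[[\ep^{q^{i+1}}]],\qquad\delta F_i:=F_i^\ep-F_i.$$
The series $\delta F_i$ has no constant term, so it tends to $0$ as $i\to\infty$. We have $u_i^\ep=(\theta-\eta_i)u_{i+1}^\ep$. As before this implies (\ref{recursion}) for $u_i^\ep,v_i^\ep$, whence $\sigma(G)_i^\ep=G_{i+1}^\ep$ for $G\in B$. Since $v_0^\ep$ has order $q$,
\begin{equation}\label{vanishing}
G_0^\ep\equiv0\pmod{\ep^n},\qquad G\in B_n.
\end{equation}

Let $\bE_i^\ep(x):=\sum_j(\alpha_j)_i^\ep x^{q^j}$ and $E_i^\ep:=u_i^\ep\bE_i^\ep$. Explicitly,
\begin{equation}\label{omega}
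E_i^\ep(x)=\sum_{j\geq0}\frac{\omega_{i,j}}{D_j}x^{q^j},\qquad\omega_{i,j}=(u_i^\ep)^{q^j}\prod_{h=i+1}^{i+j}\big(\theta^{q^j}-y^{q^h}\big).
\end{equation}
For $j>i$ the coefficient $\omega_{i,j}$ is divisible by $\ep^{q^j}$. So $E_i^\ep\in K[x][[\ep]]$, and we may translate $x$, or evaluate it, at elements of $K$.

\begin{Proposition}\label{factorization}
For all $i\geq0$ we have $E_i^\ep(\theta^i)=1$ and
\begin{align}
E_i^\ep(x)&=E_{i+1}^\ep(\theta x)-\eta_iE_{i+1}^\ep(x),\label{fe1}\\
E_i^\ep(x)^q&=E_{i+1}^\ep(\theta x)-\theta E_{i+1}^\ep(x),\label{fe2}\\
\bE_{i+1}^\ep&=\big(1-(u_i^\ep)^{q-1}\tau\big)\bE_i^\ep.\label{fe3}
\end{align}
\end{Proposition}

\begin{proof}
Substituting $u_i^\ep=(\theta-y^{q^{i+1}})u_{i+1}^\ep$ in (\ref{omega}) gives
$$\omega_{i,j}=(\theta^{q^j}-\eta_i)\omega_{i+1,j},\qquad\omega_{i,j}^q=\omega_{i+1,j+1}.$$
The first identity is (\ref{fe1}). The second, with $D_{j+1}=[j+1]D_j^q$, is (\ref{fe2}). Subtracting,
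$$E_i^\ep-(E_i^\ep)^q=(\theta-\eta_i)E_{i+1}^\ep,$$
and division by $u_i^\ep$ gives (\ref{fe3}).

For $h\geq i$ put $t_h:=E_h^\ep(\theta^i)-E_h(\theta^i)$, which is divisible by $\ep^{q^{h+1}}$. As $E_h(\theta^i)\in\FF_q$ and $E_{h+1}(\theta^i)=0$, we have $t_h-t_h^q=(\theta-\eta_h)t_{h+1}$. Here $\theta-\eta_h$ is a unit, so all the $t_h$ have the same order. Hence they vanish.
\end{proof}

Consider the cotangents $C_i(x):=1/\bE_i^\ep(x)\in K(x)[[\ep]]$. By (\ref{formal}),
$$C_0(x)=\frac1x+\beta(x),\qquad\beta(x)=\sum_{k\geq1}\beta_kx^{k-1},$$
where $\beta_k=S_<(k)_0^\ep$ if $k$ is $A$-even and $\beta_k=0$ otherwise. By (\ref{vanishing}), $\beta_k\equiv0\pmod{\ep^k}$. In particular $\beta(x)\in K[x][[\ep]]$.

\begin{Lemma}\label{periodization}
The series $\delta S(k)_i$ lies in the closed span of the $\beta_j$ with $j\geq k$. For $k$ $A$-even and $i\geq1$, the series $\delta S_<(k)_i$ lies in the closed span of the $\beta_j$ with $j>k$.
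\end{Lemma}

\begin{proof}
By Proposition \ref{factorization},
$$C_{i+1}(x)=\frac{u_i^\ep}{E_i^\ep(x)-E_i^\ep(x)^q}=\sum_{c\in\FF_q}\frac{u_i^\ep}{E_i^\ep(x)+c}=\sum_{c\in\FF_q}C_i(x+c\theta^i).$$
Hence $C_i(x)=\sum_{b\in A(<i)}C_0(x+b)$. Also $u_i^\ep/(1-E_i^\ep(x))=-C_i(x-\theta^i)$. We subtract the terms that are constant in $\ep$ and compare with (\ref{formal}):
$$\delta S_<(k)_i=\langle x^{k-1}\rangle\sum_{b\in A(<i)}\beta(x+b),\qquad\delta S(k)_i=-\langle x^{k-1}\rangle\sum_{b\in A(<i)}\beta(x-\theta^i+b).$$
Only the $\beta_j$ with $j\geq k$ contribute. In the first formula the coefficient of $\beta_k$ is $q^i$, which is zero in $K$ for $i\geq1$.
\end{proof}

\subsection{An infinitesimal invariant}
Let $\cN_n$ be the image of $K[[\ep^q]]$ in $K[[\ep]]/(K+\ep^nK[[\ep]])$. It has dimension $\lfloor\frac{n-1}q\rfloor$. For $F\in V_n$ set
$$\nu(F):=\sum_{i\geq0}\delta F_i\in\cN_n.$$
If $F=\Delta G$ with $G\in B_n$, the sum is $-G_0^\ep$, which vanishes in $\cN_n$ by (\ref{vanishing}). So $\nu$ is defined on $H_n$.

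For $r\geq0$, let $U_r\subset K[[\ep^q]]$ be the closed span of the products of at most $r$ of the $\beta_k$; thus $U_0=K$. Let $U_r(n)$ be its image in $\cN_n$, and set $\mu_r(n):=\dim U_r(n)$.

\begin{Theorem}\label{comparison}
Let $n\geq1$, $r\geq0$ and $m=\lceil n/2\rceil$.
\begin{enumerate}
\item We have $\nu(H_{n,r+1})\subset U_r(n)$.
\item The image of $\nu(H_{n,r+1})$ in $\cN_m$ is equal to $U_r(m)$.
\item The map $\nu$ induces an isomorphism $H_n/H_{n,1}\cong\cN_n$.
\end{enumerate}
Consequently, for $r\geq1$,
\begin{equation}\label{sandwich}
\mu_r(m)-\mu_{r-1}(m)\leq g_{n,r+1}\leq\mu_r(n).
\end{equation}
\end{Theorem}

\begin{proof}
(1) For $n,r\geq1$ put
$$T_{n,r}:=U_{r-1}+\big(U_r\cap\ep^nK[[\ep]]\big)=U_r\cap\big(U_{r-1}+\ep^nK[[\ep]]\big).$$
These spaces are closed, contain $K$, increase with $r$, and satisfy $T_{n',r'}T_{n'',r''}\subset T_{n'+n'',r'+r''}$. We claim that $F_i^\ep\in T_{n,r}$ for all $F\in V_{n,r}+B_{n,r}$ and all $i$.

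For $V_{n,1}$ this is Lemma \ref{periodization}. If the claim holds for $V_{n,r}$, it holds for $G\in B_{n,r}$, because $\delta G_i=-\sum_{h\geq i}\delta(\Delta G)_h$. It then follows in general from Definition \ref{filtration}, by induction on $r$. Since the image of $T_{n,r+1}$ in $\cN_n$ is $U_r(n)$, we get (1).

(2) We use induction on $r$, the case $r=0$ being contained in (1). Let $W$ be the image in question. By (1) and the induction hypothesis, $U_{r-1}(m)\subset W\subset U_r(m)$. We show that every product $\beta_{k_1}\cdots\beta_{k_r}$, with $A$-even $k_j$, lies in $W$, by descending induction on $k=k_1+\cdots+k_r$.

If $k\geq m$ the product is zero in $\cN_m$. If $k<m$, take
$$F=S(n-k)S_<(k_1)\cdots S_<(k_r)\in V_{n,r+1}.$$
As $n-k\geq m$, Lemma \ref{periodization} gives $S(n-k)_i^\ep\equiv S_i(n-k)\pmod{\ep^m}$. In particular $F_0^\ep\equiv\beta_{k_1}\cdots\beta_{k_r}$. For $i\geq1$, the same lemma shows that $F_i^\ep$ is congruent to a combination of products of fewer than $r$ of the $\beta_j$, and of products of $r$ of them with sum of indices $>k$. All these lie in $W$. So does the image of $\nu(F)$, and therefore so does $\beta_{k_1}\cdots\beta_{k_r}$.

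(3) By (1), $\nu$ vanishes on $H_{n,1}$. By (\ref{total}), it is enough to prove surjectivity. Write $\ep=\theta\xi$ and $\mathcal O=\FF_q[[\theta^{-1}]]$. From the definitions and $\deg(l_1l_i^{q-1})=q^{i+1}$ we see that
$$l_iu_i^\ep\in\mathcal O[[\xi^q]]^\times,\qquad v_i^\ep\in\mathcal O[[\xi^q]],\qquad v_0^\ep\in\xi^q\mathcal O[[\xi^q]]^\times.$$
For $1\leq b<n/q$, take $F=u^{n-(q-1)b}v^b\in V_n$. Then $F_i^\ep\in\theta^{-1}\mathcal O[[\xi^q]]$ for $i\geq1$, while $F_0^\ep\in\xi^{qb}\mathcal O[[\xi^q]]^\times$. Hence the matrix of these elements $\nu(F)$ in the basis $(\xi^{qb})_{1\leq b<n/q}$ has entries in $\mathcal O$, and its reduction modulo $\theta^{-1}$ is triangular with non-zero diagonal. So it is invertible.

Finally, by (3) we have $g_{n,r+1}=\dim\nu(H_{n,r+1})/\nu(H_{n,r})$ for $r\geq1$. This is at most $\mu_r(n)$ by (1), and the quotient maps onto $U_r(m)/U_{r-1}(m)$ by (2).
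\end{proof}

The invariant $\nu$ also detects individual relations.

\begin{Corollary}\label{criterion}
For $F\in V_n$, we have $I(F)\in K\zeta_A(n)$ if and only if $\nu(F)=0$.
\end{Corollary}

\begin{proof}
Write $F$ as a combination of generators plus an element $\Delta G$, and recall that $I(\Delta G)=G_\infty\in K\zeta_A(n)$. By Theorem \ref{basis} and Theorem \ref{comparison}(3), both conditions say that the generators of depth $\geq2$ have coefficient zero.
\end{proof}

\begin{Remark}
As a check, let $k=j(q-1)$ with $1\leq j\leq q$, and $n=i+k\leq q^2$ with $i\geq 1$. Then $S_<(k)=v^j$, and $\nu(S(i)S_<(k))$ is the class of $(v_0^\ep)^j$, a series of order $qj$. So $\zeta_A(i,k)\in K\zeta_A(n)$ if and only if $j\geq i$. This agrees with the list of zeta-like values in \cite{LRT}.
\end{Remark}

\section{The rank of the series $\beta_k$}\label{growth}

In this section we estimate $\mu_1(n)$ from below and from above, which proves Theorem B. Both estimates lead to the same count of digits.

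Let $\mathsf a(M,s)$ be the number of integers $0\leq m<p^M$ with $s_p(m)=s$. Consider $M$ independent random digits, each equal to $j\in\{0,\ldots,p-1\}$ with probability $p^{-\gamma}\rho^j$, and let $\bar s>0$ be the mean of one digit. Their sum equals $s$ with probability $\mathsf a(M,s)p^{-\gamma M}\rho^s$. Since $\rho<1$, this gives
\begin{equation}\label{count-upper}
\sum_{s'\leq s}\mathsf a(M,s')\leq p^{\gamma M}\rho^{-s}.
\end{equation}
The local central limit theorem \cite[\S XV.5]{FEL} gives, for $M$ large,
\begin{equation}\label{count-lower}
\mathsf a(M,s)\gg p^{\gamma M}\rho^{-s}M^{-1/2}\qquad\text{if }|s-\bar sM|\leq\sqrt M.
\end{equation}

\subsection{Orders of vanishing}
Every integer $m\geq0$ can be written uniquely as $m=\sum_{f=0}^{e-1}p^fm_f$, where all the digits of each $m_f$ in base $q$ are less than $p$.

\begin{Proposition}\label{orders}
Let $J\geq1$. Suppose that $m$ has $p$-adic valuation exactly $eJ$, and that $s_p(m_f)=(p-1)J$ for all $f$. Then $\beta_{m-q^J+1}$ has order exactly $m$ in $\ep$.
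\end{Proposition}

\begin{proof}
Write $\bE_0^\ep(x)=x-\Phi(x)$. By (\ref{omega}), for $j\geq1$ the coefficient of $x^{q^j}$ in $\Phi$ is $\ep^{q^j}([j]^{-1}+O(\ep))$. Setting $\Psi(x):=\sum_{j\geq1}x^{q^j}/[j]$, we get
$$\langle x^h\rangle\Phi^\ell=\ep^h\big(\langle x^h\rangle\Psi^\ell+O(\ep)\big),\qquad h,\ell\geq1.$$
Let $k=m-q^J+1$. Expanding $1/(x-\Phi)$ gives
$$\beta_k=\sum_{\ell\geq1}\langle x^{k+\ell}\rangle\Phi^\ell.$$
The terms with $\ell\geq q^J$ have order $>m$. The terms with $\ell<q^J-1$ vanish. Indeed, $\Phi^\ell$ is a product of $s_p(\ell)$ additive series, so all its exponents have digit sum at most $s_p(\ell)<e(p-1)J$, whereas
$$s_p(k+\ell)=s_p(m-q^J)+s_p(\ell+1)\geq s_p(m)=e(p-1)J.$$
It therefore suffices to show that $x^m$ has a non-zero coefficient in
$$\Psi^{q^J-1}=\prod_{f=0}^{e-1}\Big(\prod_{j=0}^{J-1}\big(\Psi^{q^j}\big)^{p-1}\Big)^{p^f},\qquad\text{where}\quad\Psi^{q^j}=\sum_{a>j}\frac{x^{q^a}}{\theta^{q^a}-\theta^{q^j}}.$$

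This is a product of $s_p(m)$ additive series, and the only way to write $m$ as a sum of $s_p(m)$ powers of $p$ is its expansion in base $p$. So the coefficient equals $\prod_fc_f^{p^f}$, with $c_f$ defined as follows. Write $m_f=\sum_{a=J}^Ln_aq^a$ with $0\leq n_a<p$. Then $c_f$ is the coefficient of $\prod_ax_a^{n_a}$ in
$$\prod_{j=0}^{J-1}\lambda_j^{p-1},\qquad\lambda_j:=\sum_{a=J}^L\frac{x_a}{\theta^{q^a}-\theta^{q^j}}.$$
We may compute it in the ring $K[x_J,\ldots,x_L]/(x_J^p,\ldots,x_L^p)$, where the $p$-th power of every linear form vanishes. There the product is unchanged when a multiple of one $\lambda_j$ is added to another. Hence an invertible linear substitution on $(\lambda_0,\ldots,\lambda_{J-1})$ multiplies it by a non-zero scalar.

The functions $1/(T-\theta^{q^j})$, $0\leq j<J$, and the functions $T^j/\prod_{h<J}(T-\theta^{q^h})$, $0\leq j<J$, are two bases of the same space. After rescaling the $x_a$, we may thus replace $\lambda_j$ by $\sum_a\theta^{jq^a}x_a$. The coefficient becomes
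$$\sum_{(n_{j,a})}\Big(\prod_j\frac{(p-1)!}{\prod_an_{j,a}!}\Big)\theta^{\sum_{j,a}jq^an_{j,a}}.$$
The sum is over the matrices of non-negative integers with row sums $p-1$ and column sums $n_a$. Such matrices exist because $\sum_an_a=(p-1)J$, and the multinomial coefficients are prime to $p$.

Suppose that $n_{j,a}$ and $n_{j',a'}$ are both positive, with $j<j'$ and $a>a'$. Moving one unit from each of them to the positions $(j,a')$ and $(j',a)$ increases the exponent of $\theta$ by $(j'-j)(q^a-q^{a'})$. Exactly one matrix has no such pair, namely the one obtained by filling the rows in order from the columns in order. So the largest exponent occurs exactly once, and $c_f\neq0$.
\end{proof}

\begin{Corollary}\label{lower}
For large $n$ we have $\mu_1(n)\gg n^\gamma(\log n)^{-(e-1)/2}$.
\end{Corollary}

\begin{proof}
Let $q^N\leq n<q^{N+1}$. Series with distinct orders in $(0,n)$ are linearly independent in $\cN_n$, so we count the integers $m<q^N$ of Proposition \ref{orders}. There are $\gg\sqrt N$ values of $J$ with $|(p-1)J-\bar s(N-J)|\leq\frac12\sqrt{N-J}$, and different values of $J$ give different integers $m$. For each such $J$, the number of $m$ whose lowest non-zero digit in base $p$ is $1$ equals
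$$\mathsf a\big(N-J-1,(p-1)J-1\big)\,\mathsf a\big(N-J,(p-1)J\big)^{e-1}.$$
By (\ref{count-lower}) and $\rho^{-(p-1)J}=p^{\gamma J}$, this is $\gg q^{\gamma N}N^{-e/2}$.
\end{proof}

\subsection{A telescoping decomposition}\label{upper}
For the upper bound we cut $C_0$ into pieces, the $J$-th of which depends only on $\ep^{q^J}$ and has small degree. Define
$$\chi_J(x):=C_J(x)\prod_{j=1}^J\big(1-E_J^\ep(\theta^jx)^{q-1}\big)\in K(x)[[\ep^{q^{J+1}}]],\qquad J\geq0,$$
so that $\chi_0=C_0$. The differences $\chi_{J-1}-\chi_J$ have no poles in $x$, and they can be computed.

\begin{Lemma}\label{telescope}
Let $J\geq1$. Put $t=y^{q^J}$, $L_j=E_J^\ep(\theta^jx)$ and $M_j=L_j-tL_{j-1}$. Then
$$\chi_{J-1}-\chi_J=t\,u_J^\ep\sum_{i=1}^J\ \prod_{j=0}^{i-2}\big(\theta-t^qL_j^{q-1}\big)\cdot\Big(\sum_{a=0}^{q-2}L_i^aM_i^{q-2-a}\Big)\cdot\prod_{j=i+1}^J\big(1-M_j^{q-1}\big).$$
\end{Lemma}

\begin{proof}
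By (\ref{fe1}), $M_j=E_{J-1}^\ep(\theta^{j-1}x)$. By (\ref{fe3}), $C_{J-1}=C_J(1-M_1^{q-1})$. Setting
$$\Theta_i:=\prod_{j=1}^i\big(1-L_j^{q-1}\big)\prod_{j=i+1}^J\big(1-M_j^{q-1}\big),$$
we thus have $\chi_{J-1}=C_J\Theta_0$ and $\chi_J=C_J\Theta_J$, with $C_J=u_J^\ep/L_0$. Since $L_i-M_i=tL_{i-1}$,
$$\Theta_{i-1}-\Theta_i=tL_{i-1}\prod_{j=1}^{i-1}\big(1-L_j^{q-1}\big)\cdot\Big(\sum_{a=0}^{q-2}L_i^aM_i^{q-2-a}\Big)\cdot\prod_{j=i+1}^J\big(1-M_j^{q-1}\big).$$
Now (\ref{fe2}) reads $M_j^q=L_j-\theta L_{j-1}$, which is the same as
$$L_j\big(1-L_j^{q-1}\big)=L_{j-1}\big(\theta-t^qL_{j-1}^{q-1}\big).$$
Applying this for $j=i-1,\ldots,1$ gives
$$L_{i-1}\prod_{j=1}^{i-1}\big(1-L_j^{q-1}\big)=L_0\prod_{j=0}^{i-2}\big(\theta-t^qL_j^{q-1}\big).$$
The factor $L_0$ cancels the denominator of $C_J$, and we conclude by summing over $i$.
\end{proof}

Fix $N\geq1$ and let $\Lambda:=K[[\ep^q]]/(\ep^{q^{N+1}})$. For $1\leq J\leq N$, let $\mathcal X_J\subset\Lambda$ be the span of the coefficients of the polynomial $\chi_{J-1}-\chi_J\in\Lambda[x]$. Put also $\mathcal X_{N+1}:=K$. Then $\mathcal X_J$ lies in the subalgebra generated by $\ep^{q^J}$. Since $\chi_N$ is independent of $\ep$ modulo $\ep^{q^{N+1}}$,
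\begin{equation}\label{decomposition}
\text{the image of $U_1$ in $\Lambda$ is contained in }\mathcal X_1+\cdots+\mathcal X_{N+1}.
\end{equation}

\begin{Proposition}\label{pieces}
For $1\leq J\leq N$, and with $s=e(p-1)J+q$, we have
$$\dim\mathcal X_J\ll N^2\sum_{s'\leq s}\mathsf a\big(e(N-J),s'\big).$$
\end{Proposition}

\begin{proof}
We compute in $\Lambda$, with the notation of Lemma \ref{telescope}. Let $z_0=1,z_1,\ldots,z_{N-J}$ be the elementary symmetric functions of $y^{q^{J+1}},\ldots,y^{q^N}$. In $\Lambda$ we have $E_N^\ep=E_N$ and $u_N^\ep=l_N^{-1}$. Iterating (\ref{fe1}) and $u_i^\ep=(\theta-\eta_i)u_{i+1}^\ep$, we get
$$E_J^\ep(x)=\sum_h(-1)^hz_hE_N(\theta^{N-J-h}x),\qquad u_J^\ep=l_N^{-1}\sum_h(-1)^hz_h\theta^{N-J-h}.$$
So $u_J^\ep$ and all the coefficients of the $L_j$ lie in $\sum_hKz_h$.

Call {\em letters} the $e(N-J)$ elements $z_h^{p^f}$ with $1\leq h\leq N-J$ and $0\leq f<e$. Because $L^{q-1}=\prod_{f<e}(L^{p^f})^{p-1}$, the coefficients of $L_j^{q-1}$ are linear combinations of products of at most $e(p-1)$ letters. The same holds for $M_j^{q-1}$ if we allow as scalars the polynomials in $t$ of degree $\leq q-1$. Each summand in Lemma \ref{telescope} has $J-1$ factors involving a $(q-1)$-th power, together with $u_J^\ep$ and a form of degree $q-2$ in $L_i,M_i$. Hence $\mathcal X_J$ is contained in the span of the elements $t^b\pi$, where $b\leq qJ$ and $\pi$ is a product of at most $s$ letters.

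Next we reduce the exponents. In $\Lambda[T]$ we have
$$(1+t^qT)\sum_hz_h^qT^h=\prod_{i=J+1}^{N+1}\big(1+y^{q^i}T\big)=\big(1+\theta^{q^{N+1}}T\big)\sum_hz_hT^h.$$
So $z_h^q$ is a combination of $z_0,\ldots,z_h$ whose coefficients are polynomials in $t$ of degree $\leq qN$. Thus the $p$-th power of a letter is either a letter or such a combination. Whenever a letter occurs at least $p$ times in a product, this rule lowers the number of letters, at the cost of at most $qN$ in the degree in $t$.

After at most $s$ steps, we find that $\mathcal X_J$ lies in the span of the elements $t^b\pi$, where $b\leq qJ+qNs\ll N^2$, and $\pi$ is a product of at most $s$ letters in which no letter occurs more than $p-1$ times. The number of such products is $\sum_{s'\leq s}\mathsf a(e(N-J),s')$.
\end{proof}

\begin{Remark}
For $q=2$ and $J=1$, Lemma \ref{telescope} says that $\chi_0-\chi_1=y^2u_1^\ep$ does not depend on $x$. So $\beta_k\in K[[\ep^4]]$ for all $k\geq2$, and $g_{n,2}\leq1+\lfloor\frac{n-1}4\rfloor$. By (\ref{total}), a generator of depth at least three is already needed in weight $7$.
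\end{Remark}

\subsection{Proof of Theorem B}
Let $q^N<n\leq q^{N+1}$. By Proposition \ref{pieces}, (\ref{count-upper}) and (\ref{gamma}),
$$\dim\mathcal X_J\ll N^2q^{\gamma(N-J)}\rho^{-e(p-1)J}=N^2q^{\gamma N},$$
uniformly in $J$. By (\ref{decomposition}), $\mu_1(n)\ll n^\gamma(\log n)^3$. For $r=1$, the inequalities (\ref{sandwich}) read
$$\mu_1(\lceil n/2\rceil)\leq g_{n,2}\leq\mu_1(n).$$
Together with Corollary \ref{lower}, this proves the theorem.\qed

\begin{Remark}\label{question}
We do not know whether the inclusion in Theorem \ref{comparison}(1) is always an equality. If it is, then $g_{n,r+1}=\mu_r(n)-\mu_{r-1}(n)$ for all $n,r\geq1$.
\end{Remark}

\section{Applications to arbitrary depth}

We now deduce Theorems C and D.

\subsection{Proof of Theorem C}
Let $a\geq1$. We say that a series in $X$ with non-negative coefficients has {\em size at most $a$} if its $n$-th coefficient is at most $n^{a-1+o(1)}$, and {\em size exactly $a$} if this coefficient equals $n^{a-1+o(1)}$. Both notions are additive under products. The series $\EE$ and $\OO$ have size at most $1$. By Theorem B, $\bS_2$ has size exactly $1+\gamma$. By (\ref{total}), every $\bS_j$ has size at most $2$.

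Give depth $1$ to $\EE$ and $\OO$, and depth $j$ to $\bS_j$. By Theorem A, $\sum_wd_{w,r}X^w$ is the sum of all the words of total depth $r$ in $\OO,\bS_2,\bS_3,\ldots$, each possibly preceded by one factor $\EE$.

\subsubsection*{The case $q\geq3$}
The words containing no $\bS_j$ add up to $\frac X{1-X}\OO^{r-1}$. This rational function is equivalent to $(\frac{q-2}{q-1})^{r-1}(1-X)^{-r}$ at $X=1$. Its other poles are roots of unity and have multiplicity less than $r$. Its $w$-th coefficient is therefore
$$\Big(\frac{q-2}{q-1}\Big)^{r-1}\frac{w^{r-1}}{(r-1)!}+O(w^{r-2}).$$
For $\bS_2$ the depth exceeds the size by $1-\gamma$, and for $\bS_j$ with $j\geq3$ it does so by at least $1$. So every other word has size at most $r-1+\gamma$. The word $\bS_2\OO^{r-2}$ has exactly this size, because the $A$-odd integers have positive density.

\subsubsection*{The case $q=2$}
Now $\OO=0$, $\EE=\frac X{1-X}$ has size exactly $1$, and $\gamma>\frac12$. Consider the quantity
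$$\text{size}-\frac{1+\gamma}2\cdot\text{depth}.$$
It is $0$ for $\bS_2$ and $\frac{1-\gamma}2$ for $\EE$. For $\bS_j$ with $j\geq3$ it is at most $\frac{1-3\gamma}2$, which is less than $-\frac{1-\gamma}2$. So it is negative for every word containing some $\bS_j$ with $j\geq3$. The dominant word is thus $\bS_2^k$ if $r=2k$, and $\EE\,\bS_2^k$ if $r=2k+1$. Their $w$-th coefficients are $w^{k-1+\gamma k+o(1)}$ and $w^{k+\gamma k+o(1)}$ respectively.\qed

\subsection{Proof of Theorem D}
Fix $r\geq1$. By (\ref{sandwich}), it suffices to prove that, for some $\kappa>0$ and all large $n$,
\begin{equation}\label{goal}
\mu_{r-1}(n)<\mu_r(n)\leq n^{1-\kappa}.
\end{equation}
We start with the second inequality, using the notation of \S\ref{upper}. For any $0<c<1$, Proposition \ref{pieces} gives
$$\dim\mathcal X_J\ll N^2(1+c+\cdots+c^{p-1})^{eN}c^{-e(p-1)J-q}.$$
Taking $c$ small, we see that for every $b>0$ there is $\phi(b)\in(0,b)$ such that $\dim\mathcal X_J\leq q^{bN}$ whenever $J\leq\phi(b)N$ and $N$ is large. Define $0<b_0<\cdots<b_{r+1}=1$ by $b_i=\phi(b_{i+1}/(2r))$.

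By (\ref{decomposition}), the image of $U_r$ in $\Lambda$ lies in the sum of the $(N+1)^r$ spaces $\mathcal X_{J_1}\cdots\mathcal X_{J_r}$. For each of them, one of the $r+1$ disjoint intervals $(b_iN,b_{i+1}N]$ contains none of $J_1,\ldots,J_r$. The factors with $J\leq b_iN$ have a product of dimension at most $q^{b_{i+1}N/2}$. The other factors have $J>b_{i+1}N$, so they all lie in a subalgebra of dimension at most $q^{N+1-b_{i+1}N}$. Therefore
$$\mu_r(q^{N+1})\leq(N+1)^rq^{N+1-b_1N/2}.$$
Since $\mu_r$ is non-decreasing, the second inequality of (\ref{goal}) follows.

Suppose now that $U_r=U_{r-1}$. Then $U_r$ is a closed subspace of $K[[\ep^q]]$ which contains $1$ and is stable under multiplication by $\beta_{q-1}=v_0^\ep$, a series of order $q$. Hence $U_r=K[[\ep^q]]$, which contradicts the bound just proved. So $U_{r-1}\neq U_r$. Both spaces are closed and contain $K$, so their images in $\cN_n$ differ for all large $n$. This is the first inequality of (\ref{goal}).\qed

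\end{document}
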